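# The unadjusted Langevin algorithm at a pole of the target: an integral test for consistency and double-logarithmic bias for the horseshoe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the unadjusted Langevin algorithm for targets $\pi(x)=e^{-V(x)}\prod_j\rho(x_j)$ on $\mathbb R^d$, where $\rho$ has an integrable pole at the origin, as the standard continuous shrinkage priors do. We prove that its invariant law converges to $\pi$ as the step size $h$ tends to zero if and only if $\int_0^1dx/(x\rho(x))=\infty$. The algorithm is therefore inconsistent for the horseshoe+, Dirichlet–Laplace and sparse normal–gamma priors. The horseshoe is a borderline case: the algorithm is consistent, but its bias is at least of order $1/\log\log(1/h)$. In dimension one we identify the wrong limit and the leading term of the bias. The cause is a sequence of rare landings very close to the pole, each followed by a macroscopic jump.

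## 1. Introduction

Let
$$\pi(x)=e^{-V(x)}\prod_{j=1}^d\rho(x_j)$$
be a probability density on $\mathbb R^d$. The unadjusted Langevin algorithm (ULA) with step size $h$ is the Markov chain
$$X_{n+1}=T(X_n)+\sqrt{2h}\,\xi_{n+1},\qquad T(x)=x+h\nabla\log\pi(x),\tag{1.1}$$
where the $\xi_n$ are independent standard Gaussian vectors. Put $b=\rho'/\rho$, $b(0)=0$ and $g(x)=-xb(x)$. We assume throughout:

**(V)** $\nabla V$ is Lipschitz, and $x\cdot\nabla V(x)\ge m_0|x|^2-m_1$ with $m_0>0$.

**(P)** $\rho$ is even, positive and $C^2$ on $\mathbb R\setminus\{0\}$, and $b,b'$ are bounded outside each neighborhood of $0$. As $x\downarrow0$, we have $\rho(x)\to\infty$, $g(x)\to a\in[0,1)$ and $xb'(x)=O(|b(x)|)$. The function $u\mapsto g(e^{-u})$ is eventually positive and regularly varying at infinity.

Condition (P) covers the poles $|x|^{-a}$ and $\log^q(1/|x|)$, $q>0$. One may think of $e^{-V}$ as a likelihood and of $\rho$ as a sparsity prior. Call ULA *consistent* if its invariant law $\mu_h$ converges weakly to $\pi$ as $h\to0$. This property is what justifies omitting the Metropolis correction.

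For smooth targets, consistency and bounds on the bias are classical; see Talay and Tubaro (1990), Dalalyan (2017) and Durmus and Moulines (2017). Much recent work asks how little regularity is needed. Lehec (2023) treats nonsmooth convex potentials. Johnston, Lytras, Makras and Sabanis (2025) obtain a Wasserstein bias $O(h^{1/4})$ for semiconvex potentials with discontinuous gradient. For unbounded drifts, convergence of truncated Euler schemes is proved by Jourdain and Menozzi (2024) under integrability conditions, and by Johnston and Monmarché (2026) for singularities that the diffusion does not reach. A pole is outside all these settings: it attracts the diffusion, and $\nabla\log\pi$ is not locally integrable.

The negative results we know of have other causes, namely superlinear growth at infinity (Roberts and Tweedie, 1996; Hutzenthaler, Jentzen and Kloeden, 2011) or an irregular diffusion coefficient (Ankirchner et al., 2020). Baker et al. (2018) report large discretization errors of a Riemannian Langevin sampler on sparse Dirichlet posteriors. To our knowledge, it has remained open whether ULA is consistent for any of the usual priors with a pole.

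To state the answer, define
$$I(t)=\int_t^1\frac{dx}{x\rho(x)},\qquad \varepsilon_h=\Big(I(\sqrt h)+\frac1{\sqrt h\,|\rho'(\sqrt h)|}\Big)^{-1}.$$
By Lemma A.1, $\varepsilon_h\to1/I(0)\in[0,\infty)$. Let $d_{BL}$ denote the bounded Lipschitz distance.

**Theorem 1.1.** *Let $d\ge1$. For small $h$, the chain (1.1) has a unique invariant law $\mu_h$, to which it converges in total variation from every starting point. Moreover:*

*(i) $\mu_h\to\pi$ weakly as $h\to0$ if and only if $I(0)=\infty$.*

*(ii) There is $c>0$ such that $d_{BL}(\mu_h,\pi)\ge c\,\varepsilon_h$ for all small $h$.*

For $d=1$, let $G$ be the function on $\mathbb R\setminus\{0\}$ determined up to one additive constant by
$$G'(x)=\frac1{x\pi(x)},\qquad \lim_{x\to0}\big(G(x)-G(-x)\big)=0 .$$

**Theorem 1.2.** *Let $d=1$, let $p_h$ be the continuous density of $\mu_h$, and put $\kappa_h=g(h)p_h(0)$. Then $G\in L^1(\pi)$ and $d_{BL}(\mu_h,\pi)\asymp\kappa_h\asymp\varepsilon_h$. For every bounded Lipschitz $f$,*
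$$\mu_h(f)-\pi(f)=\kappa_h\big(\operatorname{Cov}_\pi(f,G)+o(1)\big).\tag{1.2}$$

*(a) If $I(0)<\infty$, then $\mu_h$ converges weakly to the law with density proportional to*
$$\pi(x)\int_0^x\frac{dy}{y\,\pi(y)} .\tag{1.3}$$

*(b) If $-x\rho'(x)$ has a positive finite limit at $0$, then*
$$\kappa_h\log\log(1/h)\ \longrightarrow\ \lim_{x\to0}\frac{\pi(x)}{\log(1/|x|)} .$$

Theorem 1.2 applies coordinatewise to product targets, such as posteriors in the normal means model. For non-product targets in dimension $d\ge2$, we do not prove an upper bound matching Theorem 1.1(ii), and we do not identify the wrong limit.

**Consequences for shrinkage priors.** Fix the global scale of the prior and integrate out the local scales. The following priors then satisfy (P); see Appendix B. Condition (V) holds, for instance, in Gaussian linear regression with a design of full column rank.

| Prior | Pole | ULA as $h\to0$ |
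|---|---|---|
| Horseshoe (Carvalho, Polson and Scott, 2010) | $\log(1/\lvert x\rvert)$ | consistent, $\varepsilon_h\asymp1/\log\log(1/h)$ |
| Horseshoe+ (Bhadra et al., 2017) | $\log^2(1/\lvert x\rvert)$ | inconsistent |
| Normal–gamma, shape $\alpha<1/2$ (Griffin and Brown, 2010) | $\lvert x\rvert^{2\alpha-1}$ | inconsistent |
| Dirichlet–Laplace, $\alpha<1$ (Bhattacharya et al., 2015) | $\lvert x\rvert^{\alpha-1}$ | inconsistent |

Consistency for the horseshoe is of little practical use, since $\log\log(1/h)$ does not even double between $h=10^{-3}$ and $h=10^{-16}$. The limit (1.3) is at least $c/x^2$ for large $|x|$, so it has no mean although $\pi$ has Gaussian tails. For a power pole it is bounded at the origin, so the algorithm erases the pole.

**Overview of the proof.** We first describe the mechanism informally. A coordinate landing within distance of order $hg(h)$ of the pole is thrown a distance of order one. The noise has the much larger width $\sqrt h$, so the landing point is almost uniform in this window. The jumps therefore have intensity $y^{-2}dy$, multiplied by $g(h)$ and a discrete local time at the pole. Measured in the scale function
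$$s(x)=\int_0^x\frac{dy}{\rho(y)},$$
the outward flux produced by this intensity is $\int_0^1s(y)y^{-2}dy\asymp I(0)$. If it is finite, the jumps survive in the limit. If it is infinite, small jumps drain the neighborhood of the pole, and large jumps become rare.

Replacing the conditional probability of an $O(h)$-window by its length times the one-step density at the singular point is a device used by Brutsche and Rohde (2025) for the likelihood of oscillating Brownian motion. Limits that jump away from a point are known for random walks with a heavy-tailed local perturbation; see Pilipenko (2026). The disappearance of a power pole reflects Boole's observation that $x\mapsto x-c/x$, $c>0$, preserves Lebesgue measure (Adler and Weiss, 1973). Our use of a Poisson equation follows Mattingly, Stuart and Tretyakov (2010).

We now fix notation. Let $H$ be smooth, even and nonincreasing on $[0,\infty)$, with $1_{[-1,1]}\le H\le1_{[-2,2]}$. Replace $b$ by $bH(\cdot/\delta)$ for a small $\delta$, keep $\rho$ unchanged near $0$, and absorb the difference into $V$. This preserves $\pi$, (V) and (P), and changes $\varepsilon_h$ by a bounded factor. We may thus assume that *$\rho$ is nonincreasing on $(0,\infty)$ and constant on $[1,\infty)$*. In particular $0\le g\le C$.

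Constants $c,C$ do not depend on $h$, which is always small. We write
$$r=\sqrt h,\qquad \bar g=g(h),\qquad \sigma=1/\rho(r),\qquad \langle x\rangle=(1+|x|^2)^{1/2}.$$
Let $P$ be the kernel of (1.1) and $k$ the $N(0,2h)$ density. For functions of one variable put
$$Qf(x)=\mathbb Ef\big(x+hb(x)+\sqrt2r\xi\big),\qquad Df=\frac{Qf-f}h,\qquad Af=f''+bf'.$$
The Langevin generator is $L=\sum_jA_j-\nabla V\cdot\nabla$, where $A_j$ acts on $x_j$.

From now on $X\sim\mu_h$, and subscripts denote coordinates. We write $X=Z+\sqrt2r\xi$, where $Z$ is the image under $T$ of the preceding state and $\xi$ is independent of $Z$. With $X_{-j}=(X_i)_{i\ne j}$, the discrete local times are
$$\ell_j(\chi)=\mathbb E\big[k(Z_j)\chi(X_{-j})\big].$$
Our main weights are $\chi_R(y)=\prod_iH(y_i/R)$, $R\ge1$. For $d=1$ all weights equal $1$, and $\ell_1=p_h(0)$.

The proof has two main steps. The first bounds the local times.

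**Proposition 1.3.** *The law $\mu_h$ exists, is unique, and is the total variation limit of the chain from every starting point. For every $R$ and $j$, $\bar g\,\ell_j(\chi_R)\le C_R\varepsilon_h$. If $d=1$ or $I(0)=\infty$, then $\mathbb E\langle X\rangle^{1/2}\le C$.*

The second step expands the stationary equation. Call $f\in C^1(\mathbb R)$ *regular* if:

- $|f|\le C\langle\cdot\rangle^{1/2}$;
- $f'$ is bounded and locally Lipschitz, with $f'(0)=0$;
- $f''$ is locally Lipschitz off $0$, and $xf'''(x)$ is essentially bounded on bounded sets.

Put $f_+=H|s|$ and $f_-=Hs$. Let $\mathcal T$ consist of the functions $f=\theta f_++\theta'f_-+f^\circ$ with $\theta,\theta'\in\mathbb R$ and $f^\circ$ regular. Since $As=0$, the function $Af$ is locally bounded for $f\in\mathcal T$. Define
$$\mathcal Jf=\int_{\mathbb R}\frac{f(y)-f(0)}{y^2}\,dy,\qquad B_h=\frac1h\int_{-r}^rf_+(hb(x))\,dx,$$
$$\mathcal E_R(\varphi)=\mathbb E\Big[\Big(\frac{P\varphi-\varphi}h-L\varphi\Big)(X)\,1_{[-R,R]^d}(X)\Big].$$

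**Proposition 1.4.** *Let $R\ge1$ and $\varphi=f_1\otimes\dots\otimes f_d$, where $f_j=\theta_jf_++\theta_j'f_-+f_j^\circ\in\mathcal T$. If $d\ge2$, assume that the $f_j$ are bounded. Put*
$$w_j=\prod_{i<j}Qf_i(X_i)\prod_{i>j}f_i(X_i)\prod_{i\ne j}1_{\{|X_i|\le R\}}.$$
*Then*
$$\mathcal E_R(\varphi)=\sum_j\big(\theta_jB_h+\bar g\,\mathcal Jf_j^\circ\big)\mathbb E[k(Z_j)w_j]+O\Big(\sigma\sum_j|\theta_j|\big(1+\ell_j(\chi_R)\big)\Big)+o(\varepsilon_h).$$
*For $d=1$ the last term is also $O(\varepsilon_h)$, with a constant that depends on $f_1$ only through bounds on $\theta_1,\theta_1'$ and the bounds in the definition of regularity.*

Section 2 derives the theorems from these propositions. Section 3 analyzes the operator $D$ near the pole. Sections 4 and 5 prove Propositions 1.3 and 1.4. Facts on regular variation and the verification of the examples are in the appendices.

## 2. Proof of Theorems 1.1 and 1.2

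**Preliminaries.** Let $\varphi$ be as in Proposition 1.4 and supported in $[-R/2,R/2]^d$. For $x\notin[-R,R]^d$, some coordinate of $T(x)$ has modulus at least $3R/4$. Hence $P\varphi(x)=O(h^2)$ uniformly in such $x$, and stationarity gives
$$\mu_h(L\varphi)=-\mathcal E_R(\varphi)+O(h).\tag{2.1}$$
By Lemma A.1, every positive power of $h$ is $o(\varepsilon_h)$.

Off the coordinate hyperplanes we have $\pi L\varphi=\operatorname{div}(\pi\nabla\varphi)$, and $\rho f_j'$ jumps by $2\theta_j$ at $0$. Therefore
$$\pi(L\varphi)=-2\sum_j\theta_j\int_{\{x_j=0\}}e^{-V(x)}\prod_{i\ne j}\rho(x_i)f_i(x_i)\,dx_{-j}.\tag{2.2}$$

For $\Phi\in C_c^\infty(\mathbb R)$, the function $\Phi\circ s-\Phi'(0)f_-$ is regular. Indeed, near $0$ its derivative is $(\Phi'(s)-\Phi'(0))/\rho$, and $|s|\le C|x|$, $|b|\le C/|x|$, $|b'|\le C/x^2$. Thus $\Phi\circ s\in\mathcal T$ with $\theta=0$. Moreover $A(\Phi\circ s)=\Phi''(s)/\rho^2$ extends continuously to $0$. Whenever such an extension exists, we use it to define $L\varphi$ on the hyperplanes.

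**Lemma 2.1.** *Let $\mu$ be a probability measure giving no mass to the coordinate hyperplanes. If $\mu(L\varphi)=0$ for all $\varphi=\bigotimes_j(\Phi_j\circ s)$ with $\Phi_j\in C_c^\infty(\mathbb R)$, then $\mu=\pi$.*

*Proof.* By (2.2), $\pi$ satisfies the hypotheses, so it suffices to prove uniqueness. In the coordinates $y_j=s(x_j)$, the generator becomes
$$\tilde L=\sum_j\big(\varsigma(y_j)^2\partial_j^2-\varsigma(y_j)\beta_j(y)\partial_j\big).$$
Here $\varsigma=(1/\rho)\circ s^{-1}$ is bounded, continuous and vanishes only at $0$, while $\beta(y)=\nabla V(x)$ is continuous with linear growth. By approximation with sums of products, the image $\tilde\mu$ of $\mu$ satisfies $\tilde\mu(\tilde L\Phi)=0$ for all $\Phi\in C_c^\infty(\mathbb R^d)$.

We use the following case of the superposition principle (Bogachev, Röckner and Shaposhnikov, 2021, Theorem 1.1). For a bounded Borel diffusion matrix and a Borel drift of linear growth, every weakly continuous probability solution of the Fokker–Planck equation is the flow of marginals of a solution to the martingale problem. It yields a weak solution of
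$$dY_j=\varsigma(Y_j)\big(\sqrt2\,dW_j-\beta_j(Y)\,dt\big),\qquad t\in[0,1],\tag{2.3}$$
with all marginals equal to $\tilde\mu$. By Fubini's theorem, it spends no time on the hyperplanes.

We claim that, from any starting point $y$, a solution of (2.3) with this last property is unique in law, and that the law of $Y(1)$ is equivalent to Lebesgue measure.

Suppose first that $\beta=0$. The $Y_j$ are orthogonal continuous martingales. By Knight's theorem (Revuz and Yor, 1999, Section V.1), $Y_j=\tilde W_j([Y_j])$ for independent Brownian motions $\tilde W_j$ started at $y_j$. Since $\varsigma(Y_j)>0$ at almost all times, the quadratic variation $[Y_j]$ is the inverse of
$$u\mapsto\int_0^u\frac{dv}{2\varsigma(\tilde W_j(v))^2}.$$
So the $Y_j$ are independent regular diffusions in natural scale with speed measure proportional to $\varsigma^{-2}dy$. This measure is locally finite because $\rho$ is locally integrable. Such diffusions have strictly positive transition densities (Itô and McKean, 1965, Section 4.11).

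For general $\beta$, boundedness of $\varsigma$ and Gronwall's lemma give $\mathbb E\exp(c\sup_{t\le1}|Y(t)|^2)<\infty$, with or without the drift. Novikov's condition thus holds on short intervals, and Girsanov's theorem applies in both directions. The claim follows.

Consequently $\tilde\mu$ is invariant for a fixed Markov kernel whose transition laws are all equivalent. Such a kernel has at most one invariant law. ∎

*Proof of Theorem 1.1.* The first assertion is part of Proposition 1.3.

**Part (ii).** Suppose that $d_{BL}(\mu_h,\pi)=o(\varepsilon_h)$ along some sequence. Then $\mu_h\to\pi$ along it.

Take $\varphi=\bigotimes_jH(\cdot/4)$ and $R=16$. The factors are regular with $\mathcal Jf_j<0$, all $w_j$ are nonnegative, and $w_1=\chi_4(X_{-1})$. The function $L\varphi$ is bounded and Lipschitz, with $\pi(L\varphi)=0$. By (2.1) and Proposition 1.4,
$$o(\varepsilon_h)=\mu_h(L\varphi)\ge c\,\bar g\,\ell_1(\chi_4)-o(\varepsilon_h).$$
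Relabeling the coordinates, we get $\bar g\,\ell_j(\chi_4)=o(\varepsilon_h)$ for every $j$.

Now take $\varphi=f_+\otimes H\otimes\dots\otimes H$ and $R=4$, so that $|w_j|\le C\chi_4(X_{-j})$. By Lemma 3.3, $B_h+\sigma\le C\bar g/\varepsilon_h$. Hence
$$|\mu_h(L\varphi)|\le C(B_h+\sigma)\ell_1(\chi_4)+C\sigma+o(\varepsilon_h)\longrightarrow0 .$$
But $L\varphi$ is bounded and continuous, and $\pi(L\varphi)<0$ by (2.2). This contradiction proves (ii).

**Part (i).** If $I(0)<\infty$, then $\varepsilon_h$ is bounded away from $0$, and (ii) excludes convergence.

Let $I(0)=\infty$, so that $\varepsilon_h\to0$ and $a=0$. By Proposition 1.3, $(\mu_h)$ is tight. Let $\mu$ be a limit point as $h\to0$. The two propositions and (2.1) give $\mu(L\varphi)=0$ whenever the $f_j$ have compact support, $\theta_j=0$, and the $Af_j$ are continuous.

Choose $f_1(x)=x^2H(x/\delta)$ and $f_i=H(\cdot/R)$ for $i>1$. As $\delta\to0$, $L\varphi$ converges boundedly to $2\cdot1_{\{x_1=0\}}\chi_R(x_{-1})$. Thus $\mu(x_1=0)=0$, and likewise for the other coordinates. Lemma 2.1 gives $\mu=\pi$. ∎

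*Proof of Theorem 1.2.* The function $G$ exists because $G'(x)+G'(-x)=O(1/\rho(x))$ at $0$. By (V), $\int_x^\infty\pi\le C\pi(x)/x$ for $x\ge1$, and similarly on the left. With Fubini's theorem and the bound $G(x)=O(\log(1/|x|))$ at $0$, this gives $G\in L^1(\pi)$.

**The expansion.** Let $\|f\|_\infty\le1$ and $\operatorname{Lip}(f)\le1$. Put
$$\bar f=f-\pi(f),\qquad F(x)=\int_{-\infty}^x\bar f\pi,\qquad \varphi(x)=\int_0^x\frac F\pi .$$
Then $L\varphi=\bar f$ and $|\varphi'|\le C/\langle x\rangle$. The equation $\varphi''=\bar f+(V'-b)\varphi'$ shows that $|\varphi''|\le C$ and $|\varphi'''|\le C|x|$ for $|x|\ge1/4$.

Let $\varphi^\circ=\varphi-F(0)e^{V(0)}f_-$. Karamata's theorem gives $\int_0^x\rho\le Cx\rho(x)$ for $0<x\le1$. Hence, on $[-1,1]$,
$$(\varphi^\circ)'=\frac{Fe^V-F(0)e^{V(0)}}\rho=O(|x|),\qquad (\varphi^\circ)''=\bar f+V'\varphi'-b(\varphi^\circ)'=O(1).$$
One more differentiation gives $(\varphi^\circ)'''=O(1/|x|)$. So $\varphi^\circ$ is regular, uniformly in $f$.

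For $|x|>1$ we have
$$\Big|\frac{P\varphi-\varphi}h-L\varphi\Big|(x)\le C\min(1,r\langle x\rangle^4)\le Cr^{1/8}\langle x\rangle^{1/2}.$$
The bound $Cr\langle x\rangle^4$ is Taylor's formula. The bound $C$ holds because $|\varphi(T(x))-\varphi(x)|\le Ch$, Gaussian smoothing changes $\varphi(T(x))$ by at most $Ch$, and $L\varphi$ is bounded. Stationarity and the two propositions now give
$$\mu_h(\bar f)=-\mathcal E_1(\varphi)+O(r^{1/8})=-\kappa_h\mathcal J\varphi^\circ+o(\varepsilon_h).\tag{2.4}$$
Since $\kappa_h\le C\varepsilon_h$, the uniformity in Proposition 1.4 yields $d_{BL}(\mu_h,\pi)\le C\varepsilon_h$. The reverse bound is Theorem 1.1(ii).

As $f_-'$ is even, two integrations by parts give
$$\mathcal J\varphi^\circ=\text{p.v.}\!\int\frac{\varphi'(y)}y\,dy=\text{p.v.}\!\int FG'=-\int G\bar f\pi=-\operatorname{Cov}_\pi(f,G).$$
The boundary terms at $0$ cancel by the normalization of $G$, and those at infinity vanish because $G\in L^1(\pi)$. Thus (1.2) follows from (2.4) once we know that $\kappa_h\ge c\varepsilon_h$.

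**The size of $\kappa_h$.** Applying (2.1) to $f_+$ gives
$$\mu_h(Lf_+)=-B_h\ell_1+O\big(\sigma(1+\ell_1)\big)+o(\varepsilon_h),\qquad \pi(Lf_+)=-2e^{-V(0)}.\tag{2.5}$$

If $I(0)=\infty$, then $\mu_h\to\pi$, so $(B_h+\sigma)\ell_1\ge c$. By Lemma 3.3 this means $\kappa_h\ge c\varepsilon_h$.

In case (b), let $-x\rho'(x)\to c_\rho$. Then $I(0)=\infty$, and Lemma 3.3 gives $B_h\sim2\bar g\log\log(1/h)/c_\rho$. Since $\sigma\asymp\bar g=o(B_h)$, (2.5) yields $B_h\ell_1\to2e^{-V(0)}$. Hence $\kappa_h\log\log(1/h)\to c_\rho e^{-V(0)}$, which is the assertion.

Finally let $I(0)<\infty$, and normalize $G(0)=0$. Suppose that $\kappa_h\to\kappa$ along a sequence. By (2.4), $\mu_h$ converges along it to the law with density $(1-\kappa\pi(G)+\kappa G)\pi$. Here $\sigma=o(\bar g)$ and $B_h/\bar g\to\mathcal Jf_+$, so (2.5) becomes
$$(1-\kappa\pi(G))\,\pi(Lf_+)+\kappa\,\pi(G\,Lf_+)=-\kappa\,\mathcal Jf_+ .$$
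Integration by parts gives $\pi(G\,Lf_+)=-\int f_+'(x)x^{-1}dx=-\mathcal Jf_+$. Therefore $\kappa=1/\pi(G)$. This proves (a) and the remaining lower bound on $\kappa_h$. ∎

## 3. The one-step operator and its behavior near the pole

Fix $\gamma\in(a,1)$ and put
$$\omega(z)=r^{-1}(1+|z|/r)^{\gamma-2},\qquad \vartheta(x)=\min(1,r/|x|).$$
By scaling,
$$k\le C\omega,\qquad k*\omega\asymp\omega,\qquad k*1_{[-r,r]}\ge crk,\tag{3.1}$$
$$|k(z-x)-k(z)|\le C\frac{|x|}r\,\omega(z)\quad\text{for }|x|\le r.\tag{3.2}$$
In particular, $|k*v|\le C\|v\|_{L^1}\,\omega$ if $v$ is supported in $[-r,r]$. Distinguishing whether $|x|\ge r^{2/3}$, we also get
$$\vartheta\le r^{1/3}(1+4\omega).\tag{3.3}$$

We use two descriptions of one step. For $|x|>r$, the increment $\Delta=hb(x)+\sqrt2r\xi$ satisfies $|\Delta|\le Cr(1+|\xi|)$, and
$$(Df-Af)(x)=\tfrac h2b(x)^2f''(x)+h^{-1}\mathbb E\,R_f(x,\Delta),\tag{3.4}$$
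where $R_f(x,\Delta)=f(x+\Delta)-f(x)-f'(x)\Delta-f''(x)\Delta^2/2$. For $|x|\le r$, we write $Qf(x)=\mathbb Ef(hb(x)+\zeta)$ with $\zeta=x+\sqrt2r\xi$, so that $|\zeta|\le Cr(1+|\xi|)$.

The error terms in the next two lemmas are uniform on $\mathbb R$.

**Lemma 3.1.** *For regular $f$ and $1\le R<\infty$,*
$$k*\big[(Df-Af)1_{[-R,R]}\big]=\bar g\,(\mathcal Jf)\,k+o(\bar g)(1+\omega).$$
*With $O(\bar g)$ in place of $o(\bar g)$, the constant depends on $f$ only through its regularity bounds.*

*Proof.* Assume $f(0)=0$. Then
$$|f(y)|\le C\min(y^2,|y|^{1/2}),\qquad |f'(y)|\le C\min(|y|,1).$$

For $r<|x|\le R$ we have $|R_f|\le C|\Delta|^3/|x|$. This follows from the bound on $f'''$ if $|\Delta|\le|x|/2$, and from $|R_f|\le C\Delta^2$ otherwise. By (3.4), $|Df-Af|\le C\vartheta$ in this range. After convolution with $k$, this contributes $O(r^{1/3})(1+\omega)$.

For $|x|\le r$, the bounds on $f$ and $f'$ give
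$$\big|Df(x)-Af(x)-h^{-1}f(hb(x))\big|\le C+Cr^{-1}\min(1,h/|x|).$$
The right side has integral $O(r\log(1/h))$ over $[-r,r]$.

There remains $h^{-1}\int_{-r}^rf(hb(x))k(z-x)\,dx$. By (3.2) and $|f(y)|\le C|y|^{3/2}$, replacing $k(z-x)$ by $k(z)$ costs at most
$$C\,\frac{\omega(z)}{hr}\int_0^r(h/x)^{3/2}x\,dx\le Cr^{1/2}\omega(z).$$
In $h^{-1}\int_{-r}^rf(hb(x))\,dx$, the range $|x|<h^2$ contributes $O(r)$. On the remaining range, substitute $x=h\bar gt$ to obtain
$$\bar g\int_{h/\bar g\le|t|\le1/(r\bar g)}f\Big(-\frac{g(h\bar gt)}{\bar g\,t}\Big)dt.\tag{3.5}$$
By Lemma A.1(a), the integrand converges to $f(-1/t)$ and is bounded by $C\min(t^{-2},|t|^{-1/2})$. So the integral converges to $\int f(-1/t)\,dt=\mathcal Jf$. Positive powers of $r$ are $o(\bar g)$, which completes the proof. ∎

**Lemma 3.2.** *For $1\le R\le\infty$,*
$$k*\big[(Df_--Af_-)1_{[-R,R]}\big]=O(\bar g\sigma)\,\omega,$$
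$$k*\big[(Df_+-Af_+)1_{[-R,R]}\big]=B_hk+O(\sigma)\,\omega .$$
*If $a=0$, the left side of the second equation is at least $(B_h+c\sigma)k-o(\sigma)\omega$.*

*Proof.* We compare $f_-$ and $f_+$ with $\sigma y$ and $\sigma|y|$.

**The nonlinear part.** Let $e(y)$ denote either $f_-(y)-\sigma y$ or $f_+(y)-\sigma|y|$. We claim that for $y\ne0$,
$$|e'(y)|+|ye''(y)|+|y^2e'''(y)|\le C\bar g\sigma\big((|y|/r)^\gamma+(r/|y|)^{1/2}\big).\tag{3.6}$$
For small $y>0$ we have $ye''=g/\rho$ and, by (P), $y^2e'''=O(g/\rho)$. The function $g/\rho$ is regularly varying with index $a<\gamma$, and its value at $r$ is of order $\bar g\sigma$. Potter's bounds give (3.6) for these two terms. The bound for $e'$ follows by integration from $e'(r)=0$. Away from $0$, the left side of (3.6) is bounded while $\bar g\sigma r^{-\gamma}\to\infty$. Negative $y$ follow by symmetry.

Let $|x|>r$. Then
$$|R_e(x,\Delta)|\le C\bar g\sigma(|x|/r)^\gamma\,|\Delta|^3/x^2 .$$
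For $|\Delta|\le|x|/2$ this is Taylor's formula. For $|\Delta|>|x|/2$, (3.6) bounds each of $|e(x+\Delta)-e(x)|$, $|e'(x)\Delta|$ and $|e''(x)|\Delta^2$ by the right side. Thus (3.4) gives $|De-Ae|\le C\bar g\sigma\omega$ for $|x|>r$.

Let $|x|\le r$. Integrating (3.6), we find $|e(x)|\le C\bar g\sigma r$ and
$$|e(hb+\zeta)-e(hb)|\le C\bar g\sigma\Big(|\zeta|\Big(\frac{|hb|+|\zeta|}r\Big)^\gamma+(r|\zeta|)^{1/2}\Big).$$
Since $|hb(x)|/r\le Cr/|x|$, it follows that
$$|De(x)-h^{-1}e(hb(x))|\le C\bar g\sigma r^{-1}(r/|x|)^\gamma .$$
The right side has integral $O(\bar g\sigma)$ over $[-r,r]$.

**The linear part.** On $[-r,r]$ we have $Af_\pm=0$. Hence, up to terms whose convolution with $k$ is $O(\bar g\sigma)\omega$ in absolute value,
$$Df_--Af_-=h^{-1}f_-(hb)1_{[-r,r]},\qquad Df_+-Af_+=h^{-1}f_+(hb)1_{[-r,r]}+\sigma q,$$
where
$$q(x)=\begin{cases}h^{-1}\,\mathbb E\big[|x+\Delta|-|x|-\operatorname{sign}(x)\Delta\big],&|x|>r,\\ h^{-1}\big(\mathbb E|hb(x)+\zeta|-|hb(x)|-|x|\big),&|x|\le r.\end{cases}$$
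In the first case the bracket lies between $0$ and $2|\Delta|^3/x^2$, so $0\le q\le C\omega$. In the second case $|q|\le C/r$. Thus $k*|q|\le C\omega$.

Moreover, $\mathbb E|hb+\zeta|\ge\mathbb E|\sqrt2r\xi|>1.12\,r$. So $q\ge1/(10r)$ at those points of $[-r,r]$ where $|hb|\le r/50$. If $a=0$, the other points have measure $o(r)$. In that case (3.1) gives $k*(q1_{[-R,R]})\ge ck-o(1)\omega$.

**The jump term.** Monotonicity and Potter's bounds give
$$|f_\pm(y)|\le|y|/\rho(y)\le C\sigma|y|(1+|y|/r)^\gamma .$$
By (3.2) and Karamata's theorem, replacing $k(z-x)$ by $k(z)$ in $h^{-1}\int_{-r}^rf_\pm(hb(x))k(z-x)\,dx$ costs at most
$$C\sigma\,\omega(z)\,r^{-1}\int_0^rg(x)(r/x)^\gamma dx\le C\bar g\sigma\,\omega(z).$$
After the replacement, the integral vanishes for $f_-$ by oddness and equals $B_hk(z)$ for $f_+$. ∎

**Lemma 3.3.** *We have $B_h+\sigma\asymp\bar g/\varepsilon_h$. If $I(0)<\infty$, then $B_h/\bar g\to\mathcal Jf_+\in(0,\infty)$. If $-x\rho'(x)\to c_\rho\in(0,\infty)$, then $B_h\sim2\bar g\log\log(1/h)/c_\rho$.*

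*Proof.* On $[h^2,r]$ we have $g\asymp\bar g$. Also $f_+(y)\le s(y\wedge2)$ for $y>0$, with equality on $(0,1]$, where $s(y)\asymp y/\rho(y)$. Substituting $y=Ch\bar g/x$, we get for $t\in\{h,r\}$
$$\frac1h\int_0^tf_+(hb(x))\,dx\le Ch+C\bar g\int_{h\bar g/t}^\infty\frac{s(y\wedge2)}{y^2}\,dy\le C\bar g\big(1+I(h\bar g/t)\big).\tag{3.7}$$
Since $I(r\bar g)\le I(r)+\sigma\log(1/\bar g)$, this gives $B_h\le C(\bar gI(r)+\sigma)$.

Restricting to $Ch\bar g\le x\le r$ and substituting $y=ch\bar g/x$ gives $B_h\ge c\bar gI(r)$. The first claim now follows from Lemma A.1(b).

If $I(0)<\infty$, then $s(2\wedge C/|t|)$ is integrable in $t$. Dominated convergence in (3.5) with $f=f_+$ proves the second claim.

For the third, put $\lambda=\log(1/h)$. We have $g(x)\sim1/\log(1/x)$ and $s(y)\sim y/(c_\rho\log(1/y))$. By (3.7), the range $|x|<h$ contributes $O(\lambda^{-1}\log\log\lambda)$ to $B_h$.

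For $x=he^v$ with $0\le v\le\lambda/2$, the jump $y=|hb(x)|=g(x)e^{-v}$ tends to $0$ uniformly, and $\log(1/y)=v+\log\lambda+O(1)$. The range $h\le|x|\le r$ therefore contributes
$$\frac{2+o(1)}{c_\rho}\int_0^{\lambda/2}\frac{dv}{(\lambda-v)(v+\log\lambda)}\sim\frac{2\log\lambda}{c_\rho\lambda}.$$
Since $\bar g\sim1/\lambda$, the claim follows. ∎

## 4. Proof of Proposition 1.3

### 4.1. The invariant law exists

Let $U(x)=\langle x\rangle^{1/2}$. For $\tau\ge1$ put
$$J_\tau(x)=1_{\{|x|\le r\}}\min\big(\tau^{-3/2}|hb(x)|^2,\ |hb(x)|^{1/2}\big).$$

**Lemma 4.1.** *Both $PU(x)$ and $U(T(x))$ are at most*
$$(1-ch)U(x)+Ch+C\sum_jJ_{\langle x_{-j}\rangle}(x_j).$$
*Moreover, $k*J_\tau\le Ch\big(1+\bar g\,\tau^{-1/2}\omega\big)$.*

*Proof.* By Jensen's inequality, both quantities are at most $(1+|T(x)|^2+2dh)^{1/4}$. Since $x_jb(x_j)\le0$, condition (V) gives
$$1+|T(x)|^2+2dh\le t+2\sum_j|hb(x_j)|^2,\qquad t=(1-m_0h)\langle x\rangle^2+Ch .$$
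By concavity, $t^{1/4}\le(1-ch)U(x)+Ch$ and
$$\Big(t+\sum_jy_j^2\Big)^{1/4}\le t^{1/4}+\sum_j\min\big(t^{-3/4}y_j^2,|y_j|^{1/2}\big).$$
For $|x_j|>r$ we have $|hb(x_j)|^2\le Ch$. This proves the first assertion.

Splitting at $|x|=h^2$ as in (3.7), we obtain
$$\|J_\tau\|_{L^1}\le Chr+Ch\bar g\int_0^\infty\min(\tau^{-3/2}y^2,y^{1/2})\frac{dy}{y^2}\le Ch\big(r+\bar g\tau^{-1/2}\big).$$
The second assertion follows because $r\omega\le1$. ∎

The images under $T$ of the iterates of (1.1) form a Feller chain with transition $z\mapsto T(z+\sqrt2r\xi)$. By Lemma 4.1,
$$\mathbb EU\big(T(z+\sqrt2r\xi)\big)\le(1-ch)U(z)+C_h .$$
The Krylov–Bogolyubov argument gives this chain an invariant law under which $U$ is integrable. Its convolution with $N(0,2hI_d)$ is an invariant law $\mu_h$ for $P$, and $\mu_h(U)<\infty$. Every $P(x,\cdot)$ has a positive density, so Doob's theorem gives uniqueness and convergence in total variation.

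### 4.2. The local times are bounded

Fix $j$. Let $\chi$ be either $\chi_R$ or $\chi_*(y)=\langle y\rangle^{-1/2}$, and put
$$N_j(\chi)=\mathbb E[\omega(Z_j)\chi(X_{-j})],\qquad M_j(\chi)=1+\mathbb E[\chi(X_{-j})\langle X_{-j}\rangle].$$
We abbreviate $\ell_j(\chi)$, $N_j(\chi)$, $M_j(\chi)$ to $\ell$, $N$, $M$. All three are finite, and $M_j(\chi_R)\le C_R$. Since $\xi_j$ is independent of $(Z,X_{-j})$,
$$\mathbb E[v(X_j)w(X_{-j})]=\mathbb E[(k*v)(Z_j)\,w(X_{-j})]\tag{4.1}$$
whenever the left side is defined.

**Lemma 4.2.** *If $f$ is Lipschitz and supported in $[-2,2]$, then*
$$\big|\mathbb E[Df(X_j)\chi(X_{-j})]\big|\le C\operatorname{Lip}(f)\,M.$$

*Proof.* Let $F\ge0$ be 1-Lipschitz and supported in $[-4,4]$. Put $\varphi(x)=F(x_j)\chi(x_{-j})$. We show that
$$P\varphi(x)\le QF(x_j)\chi(x_{-j})+Ch\big(1+\chi(x_{-j})\langle x_{-j}\rangle\big).\tag{4.2}$$

If $|x_j|>10\langle x_{-j}\rangle$, then $|T_j(x)|\ge5$, and $P\varphi(x)\le Ch$ by Chebyshev's inequality.

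Otherwise $|\nabla V(x)|\le C\langle x_{-j}\rangle$. Since $g$ is bounded, $T_i(x)^2\ge x_i^2-Ch\langle x_{-j}\rangle^2$ for every $i$. Both kinds of weight have the form $\Psi(y_1^2,\dots,y_{d-1}^2)$, where $\Psi$ is nonincreasing in each variable and $|\nabla\Psi(t)|\le C/(1+|t|)$. Hence $\chi(T_{-j}(x))\le\chi(x_{-j})+Ch$.

Gaussian smoothing adds at most $Ch$, because $\chi$ has bounded second derivatives. The conditional mean of $F$ at the new $j$th coordinate is at most $QF(x_j)+Ch\langle x_{-j}\rangle$. The new coordinates are conditionally independent, so (4.2) follows.

Integrating (4.2) against $\mu_h$ gives $-\mathbb E[DF(X_j)\chi(X_{-j})]\le CM$. Apply this, after normalization, to the two functions $\|f\|_\infty H(\cdot/2)\pm f$. It remains to note that $D[H(\cdot/2)]\le C$. Indeed, this function is nonpositive on $[-2,2]$, where $H(\cdot/2)$ is maximal, and $b=0$ elsewhere. ∎

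The next lemma shows that the broad kernel $\omega$, which carries the errors of Section 3, is controlled by the Gaussian kernel.

**Lemma 4.3.** $N\le C(\ell+M)$.

*Proof.* Let $\bar\psi(x)=r(1+|x|/r)^\gamma$ and $\psi=\bar\psi\wedge\bar\psi(1)$. Then $\psi-\bar\psi(1)$ is 1-Lipschitz and supported in $[-1,1]$. In the sense of distributions,
$$\bar\psi''=2\gamma\delta_0-\gamma(1-\gamma)\omega .$$

Let $K$ be a large constant and $Kr\le|x|\le1$. Then $|x+hb(x)|\le|x|$. The function $k*\bar\psi$ is even and increasing on $[0,\infty)$, so $Q\psi(x)\le k*\bar\psi(x)$.

Let $k_t$ be the $N(0,2t)$ density. For $t\le h$ we have $k_t(x)\le k(x)$ and $k_t*\omega\ge c\omega$. The heat equation therefore gives
$$D\psi(x)\le\frac1h\int_0^h(k_t*\bar\psi'')(x)\,dt\le2k(x)-c\,\omega(x)\le-\tfrac c2\,\omega(x),$$
provided $K$ is large enough.

For $|x|>1$ we have $D\psi\le0$ and $\omega\le1$. For $|x|<Kr$ we have $D\psi\le h^{-1}Q\bar\psi\le Cr^{-1}(r/|x|)^\gamma$. Altogether,
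$$D\psi(x)\le C-c\,\omega(x)+Cr^{-1}(r/|x|)^\gamma1_{\{|x|<Kr\}}.$$

The convolution of the last term with $k$ is at most $C\sup_{|x|\le Kr}k(z-x)$. For each $\eta>0$, this is at most $\eta\,\omega(z)+C_\eta k(z)$, since $\omega$ has polynomial tails. Taking $\eta$ small, we get $k*D\psi\le C-c\,\omega+Ck$. The claim follows from (4.1) and Lemma 4.2. ∎

### 4.3. Conclusion of the proof

The function $Af_+$ is bounded. By Lemma 4.2,
$$\mathbb E\big[(Df_+-Af_+)(X_j)\chi(X_{-j})\big]\le CM .$$
We bound the left side from below using (4.1), Lemma 3.2 and Lemma 4.3.

- If $I(0)<\infty$, we obtain $B_h\ell\le CM+C\sigma(\ell+M)$. Here $\sigma=o(B_h)$ by Lemmas 3.3 and A.1(c).
- If $I(0)=\infty$, then $a=0$, and we obtain $(B_h+c\sigma)\ell\le CM+o(\sigma)(\ell+M)$.

In both cases $(B_h+\sigma)\ell\le CM$. Together with Lemmas 3.3 and 4.3 and the bound $\bar g\le C\varepsilon_h$, this gives
$$\bar g\,\big(1+\ell_j(\chi)+N_j(\chi)\big)\le C\varepsilon_hM_j(\chi).\tag{4.3}$$
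For $\chi=\chi_R$, this contains the asserted bound on the local times.

Finally, integrate Lemma 4.1 against $\mu_h$, conditioning on $(Z,X_{-j})$ in the $j$th term. By (4.3),
$$c\,\mu_h(U)\le C+C\bar g\sum_jN_j(\chi_*)\le C+C\varepsilon_h\sum_jM_j(\chi_*).$$
If $d=1$, then $M_1=2$. In general $M_j(\chi_*)\le2\mu_h(U)$, so the last term can be absorbed when $\varepsilon_h\to0$. In both cases $\mu_h(U)\le C$. ∎

## 5. Proof of Proposition 1.4

We first separate the effect of $V$. For $f\in\mathcal T$ and $|x|\le R$, boundedness of $f'$ and the local bound $f''=O(1/|x|)$ give
$$|f'(x+\Delta)-f'(x)|\le C\min(1,|\Delta|/|x|)\qquad\text{for all }\Delta.$$
Hence, uniformly in $x\in[-R,R]^d$,
$$\mathbb Ef_j\big(T_j(x)+\sqrt2r\xi_j\big)=Qf_j(x_j)-h\,\partial_jV(x)f_j'(x_j)+O\big(h\,\vartheta(x_j)\big).\tag{5.1}$$
If $f_j$ is bounded, we also have $Qf_j=f_j+O(\vartheta)$ on $[-R,R]$.

The product of the left sides of (5.1) over $j$ is $P\varphi(x)$. Therefore
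$$P\varphi(x)=\prod_jQf_j(x_j)-h\nabla V(x)\cdot\nabla\varphi(x)+O\Big(h\sum_j\vartheta(x_j)\Big).$$

Next, use the telescoping identity
$$\prod_jQf_j-\prod_jf_j=h\sum_jDf_j\prod_{i<j}Qf_i\prod_{i>j}f_i .$$
Since $Af_j$ is bounded on $[-R,R]$, replacing $f_i$ by $Qf_i$ for $i<j$ in $A_j\varphi$ costs $O(\sum_i\vartheta(x_i))$. It follows that
$$\mathcal E_R(\varphi)=\sum_j\mathbb E\big[(Df_j-Af_j)(X_j)1_{\{|X_j|\le R\}}w_j\big]+O\Big(\sum_j\mathbb E[\vartheta(X_j)\chi_R(X_{-j})]\Big).$$
By (3.3), (4.1) and (4.3), the error term is at most
$$Cr^{1/3}\sum_j\big(1+N_j(\chi_R)\big)=o(\varepsilon_h).$$

The weight $w_j$ is a function of $X_{-j}$ with $|w_j|\le C\chi_R(X_{-j})$. By (4.1) and Lemmas 3.1 and 3.2, the $j$th main term equals
$$\big(\theta_jB_h+\bar g\,\mathcal Jf_j^\circ\big)\mathbb E[k(Z_j)w_j]+O\big(\sigma|\theta_j|N_j(\chi_R)\big)+o(\bar g)\big(1+N_j(\chi_R)\big).$$
Lemma 4.3 brings the middle term into the stated form, and the last term is $o(\varepsilon_h)$ by (4.3).

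For $d=1$, every constant above depends on $f_1$ only through the bounds named in the proposition. The last assertion therefore follows from the uniform version of Lemma 3.1. ∎

## Appendix A. Preliminary results on the pole

For the uniform convergence theorem, Potter's bounds and Karamata's theorems, see Bingham, Goldie and Teugels (1987, Chapter 1).

**Lemma A.1.**

*(a) At $0$, $\rho$ is regularly varying with index $-a$, and $g$ is slowly varying. We have $g\asymp\bar g$ uniformly on $[h^2,r]$, and $g(x_h)/\bar g\to1$ whenever $\log x_h\sim\log h$. Every positive power of $h$ is $o(\bar g)$.*

*(b) $\sigma+\bar gI(r)\asymp\bar g/\varepsilon_h$ and $\bar g\le C\varepsilon_h$.*

*(c) If $I(0)=\infty$, then $a=0$. If $I(0)<\infty$, then $\sigma=o(\bar g)$. In both cases $\varepsilon_h\to1/I(0)$.*

*Proof.* Put $\Gamma(u)=g(e^{-u})$ and $\Pi(u)=\rho(e^{-u})$, so that
$$\Pi'=\Gamma\Pi,\qquad I(0)=\int_0^\infty\frac{du}{\Pi(u)}.$$
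Since $\Gamma$ is bounded and not integrable, its index $\iota$ lies in $[-1,0]$. Part (a) follows from the representation theorem and the uniform convergence theorem. The first claim in (b) follows from $r|\rho'(r)|=g(r)/\sigma$. For the second, it suffices to show that $\bar gI(r)$ is bounded, which is clear if $I(0)<\infty$.

Let $I(0)=\infty$. Then $\iota=-1$, for otherwise $\Pi$ would grow faster than every power. Hence $a=0$, and $\Gamma$ is asymptotic to a decreasing function. For a small fixed $\delta$, this gives
$$\bar gI(r)\le C+C\int_r^\delta\frac{g(x)}{x\rho(x)}\,dx\le C+\frac C{\rho(\delta)} .$$
This proves (b). Clearly $\varepsilon_h\le1/I(r)\to0$.

Let $I(0)<\infty$. For large $u$ we have $\Gamma\le2\Gamma(u)$ on $[u,u+1/\Gamma(u)]$. For $\iota<0$ this holds by asymptotic monotonicity, and for $\iota=0$ because $1/\Gamma(u)=o(u)$. Thus $\Pi\le e^2\Pi(u)$ on that interval, and
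$$\frac1{\Gamma(u)\Pi(u)}\le e^2\int_u^\infty\frac{dv}{\Pi(v)}\longrightarrow0 .$$
Taking $u=\log(1/r)$ completes (c). ∎

## Appendix B. Verification of (P) for shrinkage priors

The four priors are normal scale mixtures, $\rho(x)=\int_0^\infty\lambda^{-1}\phi(x/\lambda)m(\lambda)\,d\lambda$, where $\phi$ is the standard normal density. In each case $m$ is bounded away from $\lambda=0$, and
$$m(\lambda)\sim c\lambda^{-a}\log^q(1/\lambda)\qquad(\lambda\downarrow0).$$

- For the horseshoe, $m\propto(1+\lambda^2)^{-1}$ and $(a,q)=(0,0)$.
- For the horseshoe+, $m\propto\log\lambda/(\lambda^2-1)$ and $(a,q)=(0,1)$.
- For the normal–gamma prior, $(a,q)=(1-2\alpha,0)$.
- For the Dirichlet–Laplace prior, $(a,q)=(1-\alpha,0)$.

For $x>0$,
$$-x\rho'(x)=\int_0^\infty t\phi(t)m(x/t)\,dt,\qquad x^2\rho''(x)=\int_0^\infty(t^3-t)\phi(t)m(x/t)\,dt .$$
For small $x$ we have $m(x/t)\le C(1+t)m(x)$. Dominated convergence gives $-x\rho'(x)\sim c'm(x)$ and $x^2\rho''(x)=O(m(x))$, whence $xb'=O(|b|)$.

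If $a>0$, then $\rho\sim c'm/a$ and $g\to a$. If $a=0$, then $\rho\asymp\log^{q+1}(1/x)$ and $g\sim(q+1)/\log(1/x)$. This verifies (P) at the origin, and also the hypothesis of Theorem 1.2(b) for the horseshoe.

At infinity, $m$ is regularly varying for the two horseshoe priors, and the same formulas give $|x\rho'|+|x^2\rho''|=O(\rho)$. The other two densities are proportional to
$$|x|^{\alpha-1/2}K_{\alpha-1/2}(c|x|)\qquad\text{and}\qquad|x|^{(\alpha-1)/2}K_{1-\alpha}(c|x|^{1/2}).$$
For these, $b$ and $b'$ are bounded at infinity by the standard asymptotics of the Bessel function $K_\nu$ and its derivatives.
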